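\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,geometry,float}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QR}[1]{(\mathcal{Q}_1^{#1})^{\R}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{The topology of moduli spaces of real pointed quartic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
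\maketitle

\begin{abstract}
The moduli space of smooth real plane quartics with a general real point is known to have $20$ connected components. We determine each of them up to diffeomorphism of orbifolds, and do the same for the $19$ components of the strata where the point is not general. Their fundamental groups are built from braid groups on at most four strands. We then allow singular curves and prove that every component of every equisingular stratum of reduced real quartics with a smooth real point is aspherical. The main tool is a structure theorem for real forms of toric mirror arrangements of type $ADE$.
\end{abstract}

\section{Introduction}

By the work of Zeuthen and Klein, smooth real plane quartics fall into six deformation classes. Rieken \cite{Rieken} refined this for quartics with a real point that is \emph{general}, meaning that its tangent is neither a bitangent nor a flex line. He described their moduli space by real forms of a torus of type $E_7$ and deduced that it has $20$ components. Jaramillo Puentes \cite{JP} later recovered these classes using dessins. Neither result gives the topology of the components. Rieken does describe a component by means of a chamber, but only after adding the curves whose singular points are all non-real. The same convention underlies Looijenga's theorem that the components of the complement of the real discriminant of a simple singularity are contractible \cite{L78,Vassiliev}. The added curves have codimension two, so they do not affect the number of components, but they do affect the homotopy type.

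In this article we determine the components themselves, and we remove the assumptions that the point is general and that the curve is smooth. A \emph{pointed quartic} is a reduced plane quartic $C$ with a smooth point $p$. Put $L=T_pC$ and let $C'$ be the union of the components of $C$ other than $L$. The \emph{type} $\tau$ of $(C,p)$ records the topological types of the singularities of the complex curve $C'$ and, for each point of $C'\cap L$, the intersection multiplicity and the singularity of $C'$ there. We write $\QR{\tau}$ for the quotient by $\PGL(3,\R)$ of the space of real pointed quartics of type $\tau$. All quotients are taken as orbifolds, or as stacks if stabilizers are infinite.

For smooth $C$ there are four types, denoted by $\circ$, bit, flex and hflex, with intersection multiplicities $(2,1,1)$, $(2,2)$, $(3,1)$ and $(4)$. These strata have dimensions $7,6,6,5$. Let $X_k$ be the space of $k$-element subsets of $\C$ with sum zero. It is a classifying space for the braid group $B_k$, and $X_2\cong\C^*$. Our first result is the following.

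\begin{thm}\label{main1}
Every component of these four strata is diffeomorphic, as an orbifold, to $\R^a\times X$ or to the quotient of $\R^a\times X$ by an involution $\gamma$ that acts on $\R^a$ linearly with trace one. The space $X$, the action of $\gamma$ on $X$ and the number of components of each kind are as follows.
\[
\begin{array}{lllcccc}
\toprule
X&\gamma&\pi_1^{\rm orb}&\circ&{\rm bit}&{\rm flex}&{\rm hflex}\\
\midrule
\text{point}&\text{none}&1&3&5&2&\\
\text{point}&\text{identity}&\Z/2&6&&&2\\
X_2&\text{none}&\Z&1&1&1&\\
X_2&\text{conjugation}&\Z\rtimes\Z/2&1&&&1\\
X_2\times X_2&\text{none}&\Z^2&&1&&\\
X_2\times X_2&\text{conjugation}&\Z^2\rtimes\Z/2&1&&&\\
X_2\times X_2&\text{exchange of factors}&\Z\wr\Z/2&1&&&\\
X_3&\text{none}&B_3&2&2&2&\\
X_3&\text{conjugation}&B_3\rtimes\Z/2&2&&&2\\
X_4&\text{conjugation}&B_4\rtimes\Z/2&3&&&\\
\midrule
&&\text{total}&20&9&5&5\\
\bottomrule
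\end{array}
\]
Here complex conjugation acts on $\pi_1(X)$ by inverting the standard generators.
\end{thm}

The total $20$ is Rieken's, and the two totals $5$ can be read off from the results of \cite{L78} for $E_7$ and $E_6$. The theorem shows in particular that all $39$ components are \emph{aspherical}: their homotopy groups $\pi_k$ vanish for $k\ge2$. Our second result is that this persists for arbitrary singularities.

\begin{thm}\label{main2}
For every type $\tau$, every component of $\QR{\tau}$ is aspherical.
\end{thm}

The stabilizer of a flag in $\PGL(3,\R)$ has contractible components. So an equivalent statement is that, for a fixed real flag $p\in L$, every component of the space of real quartics of type $\tau$ tangent to $L$ at $p$ is a $K(\pi,1)$. The theorem fails if $p$ is allowed to be singular (Remark \ref{sharp}). We do not enumerate the components for singular curves.

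Both results rest on a study of root tori. Let $\Lambda$ be a positive definite integral lattice and $R$ its root system, the set of vectors of norm $2$. Let $\G$ be $\C^*$ or $\C$ and put $\T=\Hom(\Lambda,\G)$. For $t\in\T$ let $R_t=R\cap\ker t$. For an involution $u\in O(\Lambda)$, where we always allow $u=1$, and a subsystem $S\subset R$ put
\[
\T_u=\{t\in\T\;;\;u\cdot t=\bar t\},\qquad \T_u^S=\{t\in\T_u\;;\;R_t=S\},\qquad \T_u^\circ=\T_u^\emptyset .
\]

\begin{thm}\label{main3}
If $R$ is irreducible or has rank at most $7$, then every component of every $\T_u^S$ is aspherical.
\end{thm}

Complex mirror complements are aspherical by Deligne \cite{Deligne} and Paolini and Salvetti \cite{PS}; see \cite{LM} for the complex strata in genus three. This does not give the real statement, since asphericity need not pass to the fixed locus of an involution. Instead we show that the mirrors of codimension two inside a real chamber form a reflection arrangement of their own. The idea is suggested by the known structure of centralizers of involutions in Weyl groups \cite{L78,Howlett}, recalled in \cite[\S7.3]{Rieken}.

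The paper has two parts. Sections 2 to 5 prove Theorems \ref{main2} and \ref{main3}. We pass from quartics to tori in Sections 2 and 3, study the tori in Section 4, and combine the two in Section 5. The proof of Theorem \ref{main1} is in Section 6, with the numerical data collected in Section 7.

\section{Moduli of del Pezzo pairs}

In this section we recall Looijenga's period map \cite{L81,L93}, in the form we need for real surfaces with $(-2)$-curves. A \emph{weak del Pezzo surface} is a smooth projective surface $Y$ with $-K_Y$ nef and degree $K_Y^2>0$.

\begin{dfn}
A \emph{triple} $(Y,Z,\iota)$ consists of a weak del Pezzo surface $Y$, an integral singular anticanonical curve $Z$ and an isomorphism of algebraic groups $\iota:\Pic^0(Z)\to\G$. A \emph{real triple} has in addition an antiholomorphic involution of $(Y,Z)$ that corresponds under $\iota$ to complex conjugation.
\end{dfn}

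If $Z$ is nodal then $\G=\C^*$, and $\iota$ amounts to an ordering of the two branches at the node. If $Z$ is cuspidal then $\G=\C$.

We call $\PP^2$, $\PP^1\times\PP^1$ and $\mathbb{F}_2$ \emph{exceptional}. Any other $Y$ is a blowup of $\PP^2$ in $n$ possibly infinitely near points, with $1\le n\le8$, and has degree $9-n$. Let $e_0,\dots,e_n$ be the standard basis of $\Z_{1,n}$ and $\kappa=-3e_0+e_1+\dots+e_n$. Let $\Lambda$ be $\kappa^\perp$ with the sign of the form reversed. Its root system $R$ has simple roots
\[
\alpha_j=e_j-e_{j+1}\quad(1\le j<n),\qquad \alpha_n=e_0-e_1-e_2-e_3\quad(\text{if }n\ge3),
\]
and has type $E_n$ for $n\geq 6$. A \emph{marking} is an isometry $\Z_{1,n}\to\Pic(Y)$ that sends $\kappa$ to $K_Y$. It is \emph{geometric} if it comes from a presentation of $Y$ as an iterated blowup of $\PP^2$.

We use the following standard facts \cite[\S8.2]{Dolgachev}. The Weyl group $W$ of $R$ acts simply transitively on the markings. The $(-2)$-curves form a simple system of a subsystem $S_Y$, whose positive roots are the effective roots. Each $W(S_Y)$-orbit of markings contains exactly one geometric marking, namely the one that makes all $(-2)$-curves positive roots of $R$.

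\begin{prop}\label{period}
Let $S\subset R$ be a subsystem and $W_S\subset W$ the stabilizer of its set of positive roots. The non-exceptional real triples of degree $9-n$ with group $\G$ and with $S_Y$ conjugate to $S$ have moduli orbifold
\[
\bigsqcup_u\; C_{W_S}(u)\backslash\T_u^S,
\]
where $u$ runs over the conjugacy classes of involutions in $W_S$.
\end{prop}

\begin{proof}
For a marked triple, restriction of line bundles to $Z$ defines an element $t\in\T$. A geometric marking identifies $Z$ with a plane cubic and $Y$ with the successive blowup of $n$ smooth points of this cubic. The cubic with $\iota$ is projectively unique, and its projective automorphisms that preserve $\iota$ are the translations by the $3$-torsion group $\G[3]$. Taking a flex as origin, we see that geometrically marked triples are parametrized by $\G^n/\G[3]$ and have no automorphisms. The element $t$ is given, in multiplicative notation, by
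\begin{equation}\label{points}
t\Big(de_0-\sum m_je_j\Big)=\prod t_j^{-m_j}.
\end{equation}
Since $\Lambda\cong\{m\in\Z^n\;;\;3\mid\sum m_j\}$, this is an isomorphism $\G^n/\G[3]\to\T$. It is defined over $\R$.

Next we show that $R_t=S_Y$. A $(-2)$-curve is disjoint from $Z$, so $S_Y\subset R_t$. Let $\alpha\in R_t$ and suppose that $-\alpha$ is not effective. Then $h^2(K_Y+\alpha)=0$, and $h^0(K_Y+\alpha)=0$ because $-K_Y$ is nef. By Riemann--Roch $h^1(K_Y+\alpha)=0$. Hence a nonzero section of $\mathcal{O}_Z(\alpha)\cong\mathcal{O}_Z$ lifts to $Y$, and $\alpha$ is effective.

It follows that the isomorphisms between the unmarked triples given by $t$ and $t'$ correspond to the $w\in W$ with $wt=t'$ that map the positive roots of $R_t$ to those of $R_{t'}$. We may choose the geometric marking so that $R_t=S$. The conjugate triple is given by $\bar t$. A real structure is therefore the same as an element $u\in W_S$ with $ut=\bar t$ and $u^2=1$, and real isomorphisms correspond to simultaneous conjugation of $(u,t)$ by $W_S$.
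\end{proof}

For $n=7$, $\G=\C^*$ and $S=\emptyset$ this is the description of \cite{Rieken}. The union has to be kept disjoint. The images of the pieces in $W\backslash\T^\circ$ can meet at points with a nontrivial stabilizer, which may have several real forms.

\section{Strata of pointed quartic curves}

We now relate pointed quartics with $L\not\subset C$ to triples. For smooth complex curves this goes back to \cite{L93}. A singular point on $L$ will raise the degree of the surface. Recall that a reduced quartic has only $ADE$ singularities unless it consists of four concurrent lines. If $C\cdot L=2p+2q$ with $q\ne p$, there are local coordinates at $q$ in which $L$ is $y=0$ and $C$ is $x^2=y^{k+1}$, with $k\ge0$. In all other cases $C$ is smooth along $L$.

\begin{prop}\label{strata}
Let $\tau$ be a type with $L\not\subset C$. Let $\mathcal{M}$ be the moduli space of real triples as in the table below, such that $S_Y$ has the Dynkin type of the singularities of $C$ off $L$.
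\[
\begin{array}{lcccc}
\toprule
C\cdot L&(2,1,1)&(2,2)&(3,1)&(4)\\
\midrule
\text{degree}&2&3+k&2&3\\
Z&\text{nodal}&\text{nodal}&\text{cuspidal}&\text{cuspidal}\\
\bottomrule
\end{array}
\]
In the nodal cases $\mathcal{M}\cong\QR{\tau}$. In the cuspidal cases $\mathcal{M}$ is a bundle over $\QR{\tau}$ with fibre $\R^*$.
\end{prop}

\begin{proof}
Let $\tilde Y$ be the minimal resolution of the double plane $w^2=f$ branched along $C$. It is a weak del Pezzo surface of degree two, and every such surface arises in this way through its anticanonical map \cite[\S8.7]{Dolgachev}. Let $\tilde Z$ be the pullback of $L$. A holomorphic or antiholomorphic projective isomorphism of pointed quartics has exactly two lifts, which differ by the covering involution.

In the cases $(2,1,1)$ and $(3,1)$ the curve $\tilde Z$ is integral, with a node or a cusp, and we take $(Y,Z)=(\tilde Y,\tilde Z)$. Conversely an integral singular anticanonical curve avoids the $(-2)$-curves and covers a line of one of these two kinds. The covering involution inverts $\Pic^0(Z)$. So in the nodal case exactly one of the two lifts respects $\iota$.

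In the case $(2,2)$ the curve $\tilde Z$ is a cycle. It consists of two $(-1)$-curves $Z_1,Z_2$ that meet over $p$ and are joined over $q$ by a chain of $k$ curves of square $-2$. The covering involution exchanges $Z_1$ and $Z_2$, so exactly one lift respects their order. Contract $Z_2$ and then the curves of the chain in turn. The image $Z$ of $Z_1$ is an integral nodal anticanonical curve of square $3+k$. The new surface is thus a weak del Pezzo surface, and the branches at the node are labelled by $p$ and $q$. Conversely, given such a triple, blow up the node and then $k$ times the point $p$ of the strict transform of $Z$. This produces an anticanonical cycle as above, which is nef of square two. The anticanonical map sends $Z_1$ and $Z_2$ isomorphically onto a line and recovers $(C,p)$. All $(-2)$-curves outside the chain are disjoint from the cycle and are not affected.

In the case $(4)$ the curve $\tilde Z$ consists of two tangent $(-1)$-curves, and again exactly one lift respects their order. We contract the second, which makes the first cuspidal. The inverse operation is to blow up the cusp.

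In a family of constant type the $ADE$ singularities are locally analytically trivial, so these constructions can be performed in families. It remains to choose $\iota$ in the cuspidal cases. In the case $(4)$ the real choices form a torsor under $\R^*$. In the case $(3,1)$ there are two real structures on $Y$. For each of them the real choices of $\iota$, taken up to the covering involution, form a torsor under $\R_{>0}$.
\end{proof}

Up to conjugacy the involutions of $W(E_6)$ have types $1,A_1,A_1^2,A_1^3,D_4$. Those of $W(E_7)$ are these five and their negatives, of types $E_7,D_6,D_4A_1,A_1^4,A_1^{3\prime}$; see \cite{Carter} and \cite[\S2]{Rieken}. For smooth $C$ the covering involution acts as $-1\in W(E_7)$, so the two real structures in the flex case are $u$ and $-u$. We conclude that each stratum of smooth curves is the union of the spaces $C_G(u)\backslash\T_u^\circ$ for the following data, divided by $\R_{>0}$ when $\G=\C$.
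\begin{equation}\label{four}
\begin{array}{lllll}
\toprule
\text{stratum}&R&\G&G&u\\
\midrule
\circ&E_7&\C^*&W&\text{all ten classes}\\
\text{bit}&E_6&\C^*&W&1,A_1,A_1^2,A_1^3,D_4\\
\text{flex}&E_7&\C&W&1,A_1,A_1^2,A_1^3,D_4\\
\text{hflex}&E_6&\C&\pm W&1,A_1,A_1^2,A_1^3,D_4\\
\bottomrule
\end{array}
\end{equation}

\section{Reflection groups and real tori}

In this section we prove Theorem \ref{main3} and then sharpen it for $S=\emptyset$. Our reference for reflection groups is \cite{Bourbaki}.

\subsection{Walls and mirrors}

Write $\G=\C/\Pi$, with $\Pi=\Z$ or $\Pi=0$, by means of $c\mapsto e^{2\pi ic}$ or $c\mapsto ic$. Conjugation becomes $c\mapsto-\bar c$. Put $V=\Lambda\otimes\R$ and $P=\Hom(\Lambda,\Pi)\subset V$, so that $\T=V_\C/P$. For $z\in V_\C$ we have $R_z=\{\alpha\in R\;;\;(\alpha,z)\in\Pi\}$. Let $W_a$ be the group generated by the reflections in the hyperplanes $(\alpha,z)=m$ with $\alpha\in R$ and $m\in\Pi$. It is the affine Weyl group if $\Pi=\Z$ and the Weyl group if $\Pi=0$. We denote the $\pm1$-eigenspaces of $u$ by superscripts $\pm$. The preimage of $\T_u$ in $V_\C$ is a discrete union of translates of $V^-+iV^+$.

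Fix a lift $z_0$ of a point of $\T_u^S$. Let $S_0$ be the union of the $u$-invariant irreducible components of $S$. For a quartic these are the real singular points. Put
\[
U=S_0^\perp\subset V,\qquad \E=z_0+U^-+iU^+=\A+iU^+,\qquad \A=\operatorname{Re}z_0+U^- .
\]
For $z\in\E$ the system $R_z$ is $u$-invariant and contains $S_0$. We write $\alpha^\pm$ for the orthogonal projections of a root $\alpha$ to $U^\pm$.

\begin{dfn}
A \emph{mirror} is a nonempty set $\{z\in\E\;;\;(\alpha,z)=m\}$ with $\alpha\in R\setminus S_0$ and $m\in\Pi$. A \emph{wall} is a mirror of codimension one. A \emph{chamber} is a component of the complement of the walls.
\end{dfn}

The codimension of a mirror is the number of nonzero vectors among $\alpha^+,\alpha^-$. A root $\alpha\in S\setminus S_0$ lies in $U$ and is orthogonal to $u\alpha$, so all mirrors through $z_0$ have codimension two. Hence no mirror equals $\E$, and $z_0$ lies in a chamber $\D$. This is an open convex polyhedron. It has finitely many facets, because the walls are locally finite and have finitely many directions.

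\begin{lem}\label{local}
For every $z\in\D$ the union of the $u$-invariant irreducible components of $R_z$ is $S_0$.
\end{lem}

\begin{proof}
Every component of $S_0$ lies in a component of $R_z$, which is then invariant. Suppose that $R'$ is an invariant component not contained in $S_0$. As $z$ is on no wall, both $\alpha^+$ and $\alpha^-$ are nonzero for all $\alpha\in R'\setminus S_0$. Choose $y\in U^+$ orthogonal to none of these roots, and a simple system of $R'$ that is nonnegative on $y$. The simple roots orthogonal to $y$ belong to $S_0$.

Let $\beta$ be the highest root of $R'$. Then $(\beta,y)>0$, so $\beta\notin S_0$. Since $u\beta\in R'$, the difference $\beta-u\beta$ is a nonnegative combination of simple roots. It is orthogonal to $y$ and therefore lies in the span of $S_0$. This says that $\beta^-=0$, a contradiction.
\end{proof}

Let $\HH$ be the set of mirrors that meet $\D$. Let $H\in\HH$ be defined by $\alpha$, and take $z\in H\cap\D$. By the lemma $\alpha\in U$ and $\alpha\perp u\alpha$, so $\alpha=\alpha^++\alpha^-$ with $\alpha^\pm$ unit vectors. The roots $\pm\alpha,\pm u\alpha$ all define $H$, so we may change the signs of $\alpha^+$ and $\alpha^-$ independently.

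Let $\rho_H$ be the half-turn of $\E$ about $H$. It is the restriction of an element of $W_a$, namely the product of the reflections in the hyperplanes through $z$ orthogonal to $\alpha$ and $u\alpha$. So it permutes the mirrors. As it fixes $z$, it preserves $\D$ and $\HH$. Let $W_\D$ be the group generated by these half-turns. Its group of linear parts is finite. The next lemma allows us to forget the walls.

\begin{lem}\label{radial}
Let $\Omega\supset W_\D$ be a group of isometries of $\E$ that preserves $\D$ and has a finite group of linear parts. There is an $\Omega$-equivariant diffeomorphism $\D\to\E$. It maps $H\cap\D$ onto $H$ for every $H\in\HH$. If $\Omega$ is finite, then it fixes a point $z_*\in\D$ and the map can be chosen to preserve the rays from $z_*$.
\end{lem}

\begin{proof}
Let $M_0$ be the linear span of the translations in $\Omega$. By convexity $\D+M_0=\D$. The group acts on $\E/M_0$ through a finite group, so averaging an orbit gives a fixed point in $\D/M_0$. Its preimage is an invariant affine subspace $M\subset\D$. Write $\E=M\times M_0^\perp$. Then $\D=M\times\{v\;;\;l_j(v)<1\text{ for all }j\}$, where the linear forms $l_j$ correspond to the facets and are permuted by $\Omega$. The map
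\[
(m,v)\mapsto(m,\varphi(v)v),\qquad \varphi(v)=1+\sum_j\frac{l_j(v)^2}{1-l_j(v)},
\]
is smooth and equivariant. Along each ray $\varphi$ is at least $1$ and nondecreasing, and it tends to infinity if the ray reaches the boundary. So the map is bijective with nonzero Jacobian. The assertion about $H$ holds because $H$ is the fixed locus of $\rho_H$.
\end{proof}

\subsection{The mirrors that meet a chamber}

Each $H\in\HH$ has the form $H_\A+i(U^+\cap\alpha^\perp)$, where $H_\A$ is a hyperplane of $\A$ with normal $\alpha^-$. The half-turn $\rho_H$ acts on $\A$ as the reflection in $H_\A$.

\begin{lem}\label{angles}
Let $H,H'\in\HH$ be defined by $\alpha,\beta$. If $H_\A$ meets $H'_\A$, then
\[
|(\alpha^+,\beta^+)|=|(\alpha^-,\beta^-)|\in\{0,\tfrac12,1\}.
\]
In particular $H$ is determined by $H_\A$.
\end{lem}

\begin{proof}
The mirrors $H$ and $H'$ meet, so $\rho_H$ and $\rho_{H'}$ generate a finite group. Averaging an orbit in $\D$ gives a point $z\in H\cap H'\cap\D$. By Lemma \ref{local} the roots $\beta$ and $u\beta$ lie in different components of $R_z$, so one of them is orthogonal to $\alpha$. Now use $2(\alpha^\pm,\beta^\pm)=(\alpha,\beta)\pm(\alpha,u\beta)$.
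\end{proof}

\begin{thm}\label{structure}
Suppose that $R$ is irreducible or has rank at most $7$. Then $(\E,\HH)$ is affinely isomorphic to a product of a space without mirrors and arrangements of the following kinds.
\begin{enumerate}
\item The complexified reflection arrangement of a finite Weyl group.
\item The space $\{\zeta\in\C^k\;;\;\sum\zeta_j=0\}$ with mirrors $\zeta_j=g^m(\zeta_l)$, where $g(\zeta)=\zeta+1$.
\item The space $\{\zeta\in\C^k\;;\;\sum\operatorname{Re}\zeta_j=0\}$ with mirrors $\zeta_j=g^m(\zeta_l)$, where $g(\zeta)=\bar\zeta+1$.
\end{enumerate}
Here $j\ne l$ and $m\in\Z$.
\end{thm}

\begin{proof}
The group $W_\D$ acts on $\A$ as a discrete reflection group and permutes the hyperplanes $H_\A$. Choose a component of their complement. Let $H_1,\dots,H_s\in\HH$ correspond to its facets, with roots $\alpha_j$ such that the $\alpha_j^-$ point inwards. Every $H_\A$ is equivalent to a facet hyperplane under the group generated by the reflections in the facets \cite[V, \S3]{Bourbaki}. Since $H_\A$ determines $H$, the set $\HH$ consists of the images of the $H_j$ under the group generated by the $\rho_{H_j}$. So it suffices to identify the $H_j$.

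The Gram matrix of the $\alpha_j^-$ is positive semidefinite with off-diagonal entries in $\{0,-\frac12,-1\}$. The components of its diagram are therefore finite or affine diagrams of type $ADE$. By Lemma \ref{angles}, vectors $\alpha_j^+$ from different components are orthogonal as well. Hence $(\E,\HH)$ is the product of a space without mirrors and one factor for each component. Such a factor is determined, up to affine isomorphism, by the two Gram matrices of the $\alpha_j^-$ and the $\alpha_j^+$.

If the component is a tree other than $\tilde A_1$, we can change the signs of the $\alpha_j^+$ to make the two matrices equal. The factor is then a complexified reflection arrangement. For $\tilde A_{k-1}$ with $k\ge3$ we can make them equal except possibly for the sign on one edge. For $\tilde A_1$ the number $(\alpha_1^+,\alpha_2^+)=(\alpha_1,\alpha_2)+1$ is an integer, so we may take it to be $-1$ or $0$. Thus each $\tilde A_{k-1}$ allows two pairs of matrices. They are realized by (2) and (3), whose facet mirrors are $\zeta_j=\zeta_{j+1}$ and $\zeta_1=g(\zeta_k)$.

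It remains to exclude the diagrams $\tilde D$ and $\tilde E$, which could only occur for $\Pi=\Z$. With equal Gram matrices we have $(\alpha_j,u\alpha_l)=0$. So the $\alpha_j$ of this component generate a root system of type $D$ or $E$, whose span $V'\subset U$ has dimension at least $4$ and is orthogonal to $uV'$. The group $W_\D$ contains a full lattice of translations in $(1-u)V'$. This subspace cannot contain a root $\beta$, since the walls $(\beta,z)\in\Z$ would bound $\D$ in the direction of $\beta$.

On the other hand $R$ has rank at least $8$ and is not of type $A$, so it is $D_n$ with $n\ge8$ or $E_8$. For $D_n$ the space $V'$ contains a coordinate vector $v$ and $u$ is a signed permutation, so $v-uv$ is a root. For $E_8$ the space $(1-u)V'$ is the $(-1)$-eigenspace of an involution in $W(E_8)$, and such a space is spanned by roots. Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
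By a stratum of an arrangement we mean a connected component of the set of points that lie on exactly the same mirrors as a given point. A component of $\T_u^S$ is covered by the component of its preimage through a point $z_0$. There the functions $(\alpha,z)$ with $\alpha\in S$ are constant. So this covering space lies in $\E$, avoids the walls, and is the stratum of $(\D,\HH)$ through $z_0$. By Lemma \ref{radial} and Theorem \ref{structure} it is diffeomorphic to the product of a cell and strata of arrangements of the three kinds.

A stratum of (1) is the complement of the complexification of a restriction of a finite reflection arrangement. The restriction is simplicial, so the stratum is aspherical by Deligne's theorem \cite{Deligne}. A stratum of (2) or (3), multiplied by $\C$ or $\R$ respectively, is a space of tuples of complex numbers in pairwise distinct $g$-orbits. This space covers an ordered configuration space of the open cylinder or the open M\"obius band. Configuration spaces of these surfaces are aspherical by the Fadell--Neuwirth fibrations \cite{FN}.
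\end{proof}

\subsection{The complement of the mirrors}

Now let $\Lambda=Q$ be an irreducible root lattice of rank $n$. Let $G$ be $W$ or $\pm W$, let $u\in W$ and $S=\emptyset$. Put $R_u^\pm=R\cap V^\pm$. After conjugating $u$, the space $V^-$ is spanned by simple roots \cite[\S2]{Rieken}. Hence $R_u^-$ spans $V^-$ and generates $Q\cap V^-$.

If $\G=\C^*$, then $t\in\T_u$ is real on $Q\cap V^+$ and has a \emph{sign character} $\epsilon:Q\cap V^+\to\{\pm1\}$, which is trivial on $(1+u)Q$. As $\T_u$ is a product of copies of $\R^*$, $S^1$ and $\C^*$, these characters label the components of $\T_u$. If $\G=\C$ we put $\epsilon=1$. Let $o(\epsilon)$ be the size of the $C_G(u)$-orbit of $\epsilon$, and put
\[
R_u^\epsilon=R_u^+\cap\ker\epsilon,\qquad g_u=\frac{|C_W(u)|}{|W(R_u^+)|\,|W(R_u^-)|},\qquad j_u=[P\cap V^-:\Pi Q\cap V^-].
\]
Let $\E$ lie over the component $\epsilon$. Let $\Gamma$ be its stabilizer in $P\rtimes G$ and let $\Omega\subset\Gamma$ be the stabilizer of $\D$. For a root system $R_1$, let $X(R_1)$ be the quotient by $W(R_1)$ of the complement of its complexified reflection arrangement. Thus $X(A_{k-1})=X_k$.

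\begin{prop}\label{model}
The components of $C_G(u)\backslash\T_u^\circ$ correspond to the orbits of sign characters. The component of $\epsilon$ is diffeomorphic to
\[
F\backslash\big(N\times X(R_1)\big).
\]
Here $R_1$ is a root system of rank $r\le\min(\dim V^+,\dim V^-)$, the group $F$ is the image of $\Gamma$ in $(P\rtimes G)/W_a$, and $N$ is a real representation of $F$ of dimension $n-2r$. Moreover
\begin{equation}\label{order}
|F|\cdot|W(R_1)|=|\Omega|=[G:W]\;\frac{j_u\,g_u\,|W(R_u^+)|}{o(\epsilon)\,|W(R_u^\epsilon)|}.
\end{equation}
\end{prop}

\begin{proof}
The walls are defined by the roots of $R_u^\epsilon$ and $R_u^-$. The reflections in them generate a normal subgroup $\Gamma_0=W(R_u^\epsilon)\times W_a(R_u^-)$ of $\Gamma$, which is simply transitive on the chambers. So $\Gamma=\Gamma_0\rtimes\Omega$, and the part of $C_G(u)\backslash\T_u^\circ$ that belongs to $\epsilon$ is $\Omega\backslash(\D\setminus\bigcup\HH)$. This is connected. The group $\Gamma$ is an extension of the stabilizer of $\epsilon$ in $C_G(u)$ by $P\cap V^-$, which gives the formula for $|\Omega|$.

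By Lemma \ref{radial} we may replace $\D$ by $\E$. We take as origin a point $z_*\in\D$ fixed by $\Omega$. As $W_\D\subset\Omega$, the set $\HH$ consists precisely of the mirrors through $z_*$. By Lemma \ref{local} the system $R_*=R_{z_*}$ is an orthogonal union $R_1\sqcup uR_1$. If $V_1$ is the span of $R_1$, then
\begin{equation}\label{split}
V^-+iV^+=N\oplus\{v-u\bar v\;;\;v\in V_1\otimes\C\},\qquad N=(V^-+iV^+)\cap R_*^\perp.
\end{equation}
For $\alpha\in R_1$ we have $(\alpha,v-u\bar v)=(\alpha,v)$. So in the coordinate $v$ the arrangement $\HH$ is the complexified arrangement of $R_1$, and $W_\D$ acts as $W(R_1)$. The maps $1\pm u$ are injective on $V_1$, which bounds $r$.

The stabilizer of $z_*$ in $W_a$ is $W(R_1)\times W(uR_1)$, and the elements of this group that commute with $u$ form $W_\D$. Hence $\Omega\cap W_a=W_\D$. Since $\Gamma_0\subset W_a$, we obtain $\Omega/W_\D=F$.
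\end{proof}

\begin{rmk}\label{cone}
If $\G=\C$ then $\D$ is a cone with at least one facet. The sum $l$ of the inward unit normal forms of the facets is $\Omega$-invariant and positive on $\D$, so $\D/\R_{>0}$ is the slice $l=l(z_*)$. This hyperplane contains the second summand of \eqref{split} and is preserved by the map of Lemma \ref{radial}. Dividing by $\R_{>0}$ therefore just removes a trivial summand $\R$ from $N$.
\end{rmk}

\section{Asphericity of the strata}

In this section we prove Theorem \ref{main2}. Apart from Theorem \ref{main3}, we need to deal with the exceptional surfaces and with quartics that contain their tangent line.

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose first that $L\not\subset C$. By Proposition \ref{strata} it suffices to treat the components of $\mathcal{M}$. On the locus where $R_t$ has a given Dynkin type, $R_t$ is locally constant. So by Proposition \ref{period} a component of $\mathcal{M}$ with non-exceptional surfaces is covered by a component of some $\T_u^S$, with $R$ of rank at most $7$. Now apply Theorem \ref{main3}.

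Exceptional surfaces occur only with $Z$ nodal. On $\PP^2$ and on $\mathbb{F}_2$ there is a single complex triple, and its automorphism group is finite. Indeed $Z$ is a nodal cubic, or a curve $y^2=f_4(x_0,x_1)$ on the quadric cone, where $f_4$ has one double and two simple roots. The real components are then points with finite stabilizers. A triple on $\PP^1\times\PP^1$ amounts to $(Z,\iota)$ with an unordered pair of distinct elements of $\Pic^2(Z)\cong\C^*$, given by the rulings. Write such a pair as the roots of $x^2+bx+c$. Since $\Aut(Z,\iota)=\C^*$, the real moduli space is the quotient by $\R^*$ of $\{(b,c)\in\R^2\;;\;c(b^2-4c)\ne0\}$, whose components are contractible.

Now suppose that $C=C'\cup L$ with $C'$ a cubic. For fixed $C'$ let $\Phi$ be the space of real flags $p\in L$ that give type $\tau$. The lines that occur form a proper semialgebraic subset of the dual real plane, which has the homotopy type of a graph. Over this set the points of $C'\cap L$ do not collide, and at least one of them is real. So $\Phi$ is a bundle over it whose fibre is a union of open intervals, and the components of $\Phi$ are aspherical.

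Every smooth real cubic is projectively equivalent to a unique curve $x^3+y^3+z^3=3sxyz$ with $s\in\R\setminus\{1\}$, and its real projective automorphisms are the permutations of the coordinates \cite{BM}. The dual curves form an equisingular family, so the spaces $\Phi$ form a bundle over $\R\setminus\{1\}$. This bundle is a finite cover of $\QR{\tau}$, which settles the case of smooth $C'$.

A singular reduced cubic has no moduli, so in the remaining case our component is a component of $\Aut_\R(C')\backslash\Phi$. Up to homotopy it is covered by $K\backslash\Phi_0$, where $\Phi_0$ is a component of $\Phi$ and $K$ is a maximal compact connected subgroup of $\Aut_\R(C')$. As $SO(3)$ preserves no real cubic, $K$ is trivial or a circle. For a circle we must show that $\pi_1(K)\to\pi_1(\Phi_0)$ is injective. If not, a finite cover of $K$ acts on the universal cover of $\Phi_0$. The stabilizers of this action have bounded order, because the stabilizer of a flag in $SO(3)$ has order four. A subgroup of large prime order then acts freely on a contractible complex of finite dimension, which is impossible.
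\end{proof}

\begin{rmk}\label{sharp}
The point $p$ has to be smooth. The quartic $(x^2+y^2)(x^2+y^2-z^2)=0$, marked at its node $(0:0:1)$, has no equisingular moduli and has real automorphism group $O(2)$. Its component is therefore $BO(2)$, and $\pi_2(BO(2))=\Z$.
\end{rmk}

\begin{rmk}
Proposition \ref{period} and Theorem \ref{main3} apply equally to real triples of any degree $1\le d\le7$ with any configuration of $(-2)$-curves. All components of these moduli spaces are aspherical.
\end{rmk}

\section{The geometry of the $39$ components}

In this section we prove Theorem \ref{main1} by applying Proposition \ref{model} to the four cases of \eqref{four}. We compute $|\Omega|$, then $F$ and $R_1$, and finally the action of $F$.

\subsection{The order of $\Omega$}

The classes $1,A_1,A_1^2,A_1^3,D_4$ have $1,63,945,3780,315$ elements in $W(E_7)$ and $1,36,270,540,45$ elements in $W(E_6)$ \cite{Carter}. Their systems $R_u^+$ are $E_7,D_6,D_4A_1,A_1^4,A_1^3$ and $E_6,A_5,A_3,A_1,\emptyset$ respectively. In both groups we find
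\begin{equation}\label{gu}
g_u=1,\,1,\,2,\,6,\,6,
\end{equation}
and $g_{-u}=g_u$ in $W(E_7)$. By \eqref{order} we have $|\Omega|=g_u$ in the flex case and $|\Omega|=2g_u$ in the hyperflex case.

Now let $\G=\C^*$. If $\mu\in P\cap V^-$ then $2\mu=\mu-u\mu\in Q$. For $E_6$, where $|P/Q|=3$, this gives $j_u=1$. For $E_7$ the group $P/Q$ has order two and is generated by $\frac12(\alpha_4+\alpha_6+\alpha_7)$. So $j_u=2$ if the simple roots spanning $V^-$ include $\alpha_4,\alpha_6,\alpha_7$, and $j_u=1$ otherwise. The first case occurs for $u=E_7,D_6,D_4A_1,A_1^4,A_1^{3\prime}$.

We turn to the sign characters, following \cite[\S8]{Rieken}. For $u=1,A_1,A_1^2,A_1^3$ we represent $u$ by disjoint transpositions of the $e_j$, and put $s_j=\epsilon(3e_j-e_0)$ for each fixed index $j\geq 1$. By \eqref{points} all choices of signs occur. On an invariant vector of $Q$ we have
\begin{equation}\label{signs}
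\epsilon\Big(de_0-\sum m_je_j\Big)=\prod_{j\text{ fixed}}s_j^{m_j}.
\end{equation}
The centralizer permutes the fixed indices, so we only record the numbers $(m_+,m_-)$ of positive and negative signs. The reflection in an invariant root $\alpha=e_0-e_a-e_b-e_c$ multiplies $s_j$ by $\epsilon(\alpha)$ for $j\notin\{a,b,c\}$ and keeps the other signs. These moves divide the nontrivial characters into the following classes.
\[
\begin{array}{lll}
\toprule
u&E_7&E_6\\
\midrule
1&\{(6,1),(2,5)\},\ \{(4,3),(0,7)\},&\{(5,1),(2,4),(1,5)\},\\
&\{(5,2),(3,4),(1,6)\}&\{(4,2),(3,3),(0,6)\}\\
A_1&\{(4,1),(2,3),(0,5)\},\ \{(3,2),(1,4)\}&\{(3,1),(2,2),(1,3),(0,4)\}\\
A_1^2&\{(2,1),(0,3)\},\ \{(1,2)\}&\{(1,1),(0,2)\}\\
A_1^3&\{(0,1)\}&\text{none}\\
\bottomrule
\end{array}
\]
Up to sign the roots are $e_a-e_b$, $e_0-e_a-e_b-e_c$, and $2e_0$ minus six of the $e_j$. Applying \eqref{signs} to the invariant ones gives the systems $R_u^\epsilon$ of Tables \ref{tE7} and \ref{tE6}. They distinguish the classes, so the classes are the orbits, and $o(\epsilon)$ is a sum of binomial coefficients.

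For example, take $u=(45)(67)$ in $W(E_7)$ and signs $(+,-,-)$. Then $o(\epsilon)=3$, and $R_u^\epsilon$ has the five orthogonal positive roots
\[
e_2-e_3,\quad e_0-e_1-e_2-e_3,\quad e_0-e_1-e_4-e_5,\quad e_0-e_1-e_6-e_7,\quad 2e_0-e_2-\dots-e_7 .
\]
Hence $|\Omega|=2\cdot384/(3\cdot32)=8$.

For the other involutions of $W(E_7)$ we use the decompositions of $\T_u$ in \cite[\S7.7]{Rieken}. The torus is connected for $u=E_7,D_6,D_4A_1,A_1^4$. It has two components for $D_4$ and four for $A_1^{3\prime}$. In these last two cases $Q\cap V^+$ is the root lattice $A_1^3$ or $D_4$ respectively. The group $C_W(u)/W(R_u^-)$ acts faithfully on it and has order $48$ or $1152$, so it is the full automorphism group. For $u=D_4$ the nontrivial character is invariant, hence equals $-1$ on every root, and $R_u^\epsilon=\emptyset$. The nontrivial characters of the lattice $D_4$ form two orbits, of sizes $3$ and $12$. So for $u=A_1^{3\prime}$ we get the first orbit, and $R_u^\epsilon=A_1^4$.

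Finally let $u=D_4$ in $W(E_6)$, with $V^-$ spanned by $\alpha_2,\alpha_3,\alpha_4,\alpha_6$. If $x=\sum c_j\alpha_j\in Q\cap V^+$, then $c_3=2c_6$, $c_1+c_3=2c_2$ and $c_5+c_3=2c_4$. So $c_1$ and $c_5$ are even, and $x=(1+u)(c_1\alpha_1+c_5\alpha_5)/2$ lies in $(1+u)Q$. Thus only the trivial character occurs.

Formula \eqref{order} now gives the values of $|\Omega|$ in both tables.

\subsection{The group $F$ and the root system $R_1$}

The system $R_1$ has rank at most three. So it is one of $\emptyset,A_1,A_1^2,A_2,A_1^3,A_2A_1,A_3$, with Weyl groups of orders $1,2,4,6,8,12,24$. It is therefore determined by $|\Omega|/|F|$.

In the flex case $F=1$. In the hyperflex case $|F|=2$, because $-1\in\Gamma$. By \eqref{gu} we obtain $R_1=\emptyset,\emptyset,A_1,A_2,A_2$ in both cases.

For $\G=\C^*$ the group $F$ is a subgroup of $P/Q$, and we use three observations.
\begin{enumerate}
\item If $\epsilon=1$ and $j_u=1$ then $F=1$. Indeed we may take $0\in\E$, and then $\Gamma=(P\cap V^-)\rtimes C_W(u)\subset W_a$.
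\item If $j_u=2$ then $F\ne1$, since $P\cap V^-\subset\Gamma$.
\item If $u$ is trivial or a reflection $s_\beta$ then $R_1=\emptyset$, since $(\alpha,u\alpha)$ equals $2$ or $2-(\alpha,\beta)^2$ and is never zero.
\end{enumerate}
For $E_6$ this leaves one row, with $|\Omega|=4$. There $F=1$ because $|F|$ divides $3$. For $E_7$ it leaves two rows with $|\Omega|=8$ and $r\le2$, and two rows with $|\Omega|=48$. In these rows $\Omega$ is too large to equal $W(R_1)$, so $|F|=2$. This completes the tables.

\subsection{The action of $F$}

Suppose that $F\ne1$. Then we are in the general or the hyperflex stratum, and $|F|=2$. Choose $\gamma\in\Omega\setminus W_\D$.

\begin{lem}\label{flip}
The element $\gamma$ preserves no irreducible component of $R_*$. Its trace on $N$ is $1$ in the general case and $2$ in the hyperflex case.
\end{lem}

\begin{proof}
Write $z_*=x+iy$. For generic $\delta\in\R$ the point $x'=x+\delta y\in V$ has $R_{x'}=R_*$, and it is fixed by $\gamma$. Choose an alcove of $W_a$ (a Weyl chamber in the hyperflex case) with $x'$ in its closure. There is a $w$ in the stabilizer $W(R_*)$ of $x'$ in $W_a$ such that $w\gamma$ preserves this alcove. Then $w\gamma$ is the nontrivial symmetry of the diagram $\tilde E_7$, respectively $E_6$, and $R_*$ is given by an invariant subdiagram.

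Both symmetries fix exactly two nodes, and these are adjacent. Every invariant connected subdiagram contains one of them. So $w\gamma$, and hence $\gamma$, preserves at most one component of $R_*$. But the linear part of $\gamma$ commutes with $u$, which permutes the components freely. The number of preserved components is thus even, so it is zero.

The trace of $w\gamma$ on $V$ is $1$ for $\tilde E_7$ and $2$ for $E_6$. Its trace on the span of $R_*$ is zero by what we just proved, and $w$ is trivial on $R_*^\perp$. This gives the trace of $\gamma$ on $R_*^\perp$, which equals its trace on $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The spaces $X=X(R_1)$ and the groups $F$ have been determined. By Lemma \ref{flip} and Remark \ref{cone}, the involution has trace one on the Euclidean factor. It remains to find its action on $X$.

Suppose that $\gamma$ permutes the components of $R_*$ in the same way as $u$. By Lemma \ref{flip} this is automatic if $R_1$ is irreducible. In the coordinate $v$ of \eqref{split}, the element $\gamma$ then acts by $v\mapsto-\gamma u\bar v$. The map $-\gamma u$ preserves each component $A_{k-1}$ of $R_1$, and acts on it by an element of $\pm W(A_{k-1})$. So $\gamma$ acts on the factor $X_k$ by $v\mapsto\pm\bar v$. Replacing $v$ by $iv$ if necessary, we obtain complex conjugation.

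The only other possibility is that $R_1=A_1^2$ and $\gamma$ exchanges the two $u$-orbits of components. Then $\gamma$ is an involution of $X_2\times X_2$ that exchanges the factors. For $R_1=A_1^2$ the group $\Omega$ has order $8$. It is abelian in the case of conjugation and nonabelian in the case of exchange.

This concerns two rows of Table \ref{tE7}, both with $u=A_1^2$ and $j_u=1$. An element of $\Gamma$ that is trivial on $V^+$ has linear part in $W(R_u^-)$, and so lies in $(P\cap V^-)\Gamma_0=\Gamma_0$. Hence $\Omega$ acts faithfully on the five-dimensional space $V^+$. It preserves $R_u^+=D_4A_1$ and a simple system of $R_u^\epsilon$. If $R_u^\epsilon=A_1^5$, then $\Omega$ is a subgroup of order $8$ of the symmetric group on five letters, and is nonabelian. If $R_u^\epsilon=A_3$, then $\Omega$ acts on the span of $A_3$ by diagram automorphisms. It also preserves the line orthogonal to $A_3$ in the span of $D_4$, and the line of $A_1$. So it embeds in $(\Z/2)^3$ and is abelian. Each of the two actions therefore occurs once.

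In all cases $\gamma$ has a fixed point, given by real configurations or by a point of the diagonal. So the orbifold fundamental group is $\pi_1(X)\rtimes F$. At a real configuration complex conjugation inverts the standard generators. Counting the rows of the tables, together with the five flex and five hyperflex components, gives the numbers in the theorem.
\end{proof}

\begin{rmk}
The point $z_*$ represents a real pointed quartic whose singular points are all non-real and have total type $R_1\sqcup uR_1$. For $R_1=A_3$ this curve is a pair of conics that touch at two conjugate points, such as two concentric circles. The group $B_4$ comes from the deformations of one of its two tacnodes.
\end{rmk}

\section{Tables}

A character is given by a representative pair $(m_+,m_-)$, or as trivial or nontrivial. The five blocks of Table \ref{tE7} correspond to curves with four ovals, three ovals, two non-nested ovals, one oval and two nested ovals \cite[\S3.4]{Rieken}.

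\begin{table}[H]
\[
\begin{array}{lcccclclcl}
\toprule
u&g_u&j_u&\epsilon&o(\epsilon)&R_u^\epsilon&|\Omega|&R_1&|F|&\pi_1^{\rm orb}\\
\midrule
1&1&1&(7,0)&1&E_7&1&\emptyset&1&1\\
&&&(6,1)&28&E_6&2&\emptyset&2&\Z/2\\
&&&(1,6)&63&D_6A_1&1&\emptyset&1&1\\
&&&(0,7)&36&A_7&2&\emptyset&2&\Z/2\\
E_7&1&2&1&1&\emptyset&2&\emptyset&2&\Z/2\\
\midrule
A_1&1&1&(5,0)&1&D_6&1&\emptyset&1&1\\
&&&(0,5)&16&A_5&2&\emptyset&2&\Z/2\\
&&&(1,4)&15&D_4A_1^2&2&\emptyset&2&\Z/2\\
D_6&1&2&1&1&A_1&2&\emptyset&2&\Z/2\\
\midrule
A_1^2&2&1&(3,0)&1&D_4A_1&2&A_1&1&\Z\\
&&&(0,3)&4&A_3&8&A_1^2&2&\Z^2\rtimes\Z/2\\
&&&(1,2)&3&A_1^5&8&A_1^2&2&\Z\wr\Z/2\\
D_4A_1&2&2&1&1&A_1^2&4&A_1&2&\Z\rtimes\Z/2\\
\midrule
A_1^3&6&1&(1,0)&1&A_1^4&6&A_2&1&B_3\\
&&&(0,1)&1&A_1&48&A_3&2&B_4\rtimes\Z/2\\
A_1^4&6&2&1&1&A_1^3&12&A_2&2&B_3\rtimes\Z/2\\
\midrule
D_4&6&1&1&1&A_1^3&6&A_2&1&B_3\\
&&&\ne1&1&\emptyset&48&A_3&2&B_4\rtimes\Z/2\\
A_1^{3\prime}&6&2&1&1&D_4&12&A_2&2&B_3\rtimes\Z/2\\
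&&&\ne1&3&A_1^4&48&A_3&2&B_4\rtimes\Z/2\\
\bottomrule
\end{array}
\]
\caption{The $20$ components of $\QR{\circ}$.}\label{tE7}
\end{table}

\begin{table}[H]
\[
\begin{array}{lccclcll}
\toprule
u&g_u&\epsilon&o(\epsilon)&R_u^\epsilon&|\Omega|&R_1&\pi_1\\
\midrule
1&1&(6,0)&1&E_6&1&\emptyset&1\\
&&(5,1)&27&D_5&1&\emptyset&1\\
&&(0,6)&36&A_5A_1&1&\emptyset&1\\
A_1&1&(4,0)&1&A_5&1&\emptyset&1\\
&&(0,4)&15&A_3A_1&1&\emptyset&1\\
A_1^2&2&(2,0)&1&A_3&2&A_1&\Z\\
&&(0,2)&3&A_1^2&4&A_1^2&\Z^2\\
A_1^3&6&1&1&A_1&6&A_2&B_3\\
D_4&6&1&1&\emptyset&6&A_2&B_3\\
\bottomrule
\end{array}
\]
\caption{The $9$ components of $\QR{\mathrm{bit}}$. In every row $j_u=1$ and $F=1$.}\label{tE6}
\end{table}

\end{document}
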